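# Calderón projections without unique continuation: an exact continuity criterion and generic removal of inner solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Booß-Bavnbek, Deng, Zhou and Zhu proved that the orthogonal Calderón projections of a continuous family of elliptic operators vary continuously if the spaces of inner solutions have constant dimension. We replace this hypothesis by a necessary and sufficient condition, with two-sided estimates. We show that a single small potential removes all inner solutions from any finite-dimensional Hölder family. We deduce that the Calderón projection, as a function of the operator, is continuous exactly at those operators which, together with their adjoints, have no inner solutions. Examples show that continuity can hold up to any prescribed Sobolev order and fail beyond it.

## 1. Introduction

### Setting

Let $M$ be a compact connected smooth Riemannian $n$-manifold with boundary $\Sigma\neq\emptyset$. (Theorem 1 and Corollary 2 do not use connectedness.) Let $\mathcal E$ be the space of elliptic differential operators of order $d\ge1$ between Hermitian bundles $E,F$, with the $C^\infty$ topology on the coefficients. A *potential* is a smooth bundle map $E\to F$.

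Put $\Phi=(1+\nabla^*\nabla)^{1/2}$ on $\Sigma$ and $\mathcal H^r=H^r(\Sigma;(E|_\Sigma)^d)$, with norm $\|h\|_r=\|\Phi^rh\|_{L^2}$. We also write $\|\cdot\|_r$ for the operator norm on $\mathcal H^r$. The homogenized Cauchy trace is
$$\rho u=\big(\Phi^{(d-1)/2-j}(\nabla_\nu^ju)|_\Sigma\big)_{j=0}^{d-1}.$$
For $A\in\mathcal E$ with formal adjoint $A^t$, the spaces of *inner solutions* are
$$Z_+(A)=\{u\in H^d_0(M;E):Au=0\},\qquad Z_-(A)=Z_+(A^t).$$
The Calderón projection $C(A)$ is the $L^2$-orthogonal projection onto the closure of $\rho(\ker A)$.

For any differential operator $W$ of order at most $d$, Green's formula reads
$$(Wu,v)-(u,W^tv)=(J_W\rho u,\rho v)\qquad(u,v\in H^d),$$
where $J_W$ is pseudodifferential of order zero. For $s\ge d/2$ put
$$|W|_s=\|W\|_{H^{s+d/2}\to H^{s-d/2}}+\|W^t\|_{H^{s+d/2}\to H^{s-d/2}}+\|J_W^*\|_s .$$
Hypothesis (i) of [BDZZ] is continuity of $b\mapsto A_b$ in all these norms. This is the same as continuity into $\mathcal E$, since the coefficients can be recovered by applying $A_b$ to cut-off monomials.

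### Previous results

Continuity was proved for bounded perturbations of symmetric operators in [BF], and for first-order operators in [BLZ, BCLZ]. These works assume that inner solutions are absent or, as suggested in [HKL], of constant dimension. To my knowledge the strongest result is the following.

**Theorem ([BDZZ, Theorem 1.2 and Appendix]).** *Let $b\mapsto A_b\in\mathcal E$ be continuous on a topological space. Then $C(A_b)$ is norm continuous at $b_0$ on every $\mathcal H^r$ if*

*(ii) $\dim Z_+(A_b)$ and $\dim Z_-(A_b)$ are constant,*

*or, more generally, if*

*(ii′) for $b$ near $b_0$ one has $\dim\{u\in H^d_0:A_bu\in Z_-(A_{b_0})\}=\dim Z_+(A_{b_0})$, and likewise for the adjoints.*

Condition (ii′) covers $A_0-b\,\mathrm{Id}$ for $A_0=A_0^t$. Applications such as [Pr] assume (ii). The introduction of [BLZ] remarks that the absence of inner solutions seems to be mandatory for continuity.

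### New results

Fix $A_0\in\mathcal E$ and $s\ge d/2$. Write $P=C(A_0)$, $Z_\pm=Z_\pm(A_0)$ and $k_\pm=\dim Z_\pm$. Let $\Pi_\pm$ be the $L^2$-orthogonal projections onto $Z_\pm$.

We show in §3 that if $|A-A_0|_s$ is small, then for each $x\in P\mathcal H^s$ and $z\in Z_+$ there is exactly one $u\in H^{s+d/2}$ with
$$Au\in Z_-,\qquad P\rho u=x,\qquad \Pi_+u=z. \tag{1}$$
Define linear maps $a,\beta,\gamma,\delta$, depending on $A$, by
$$Au=\beta x+az,\qquad (1-P)\rho u=\delta x+\gamma z. \tag{2}$$
Extend $\beta$ and $\delta$ by zero on $\ker P$. By uniqueness, the maps for two values of $s$ agree when $A$ is close to $A_0$ in both norms.

The map $a:Z_+\to Z_-$ is a finite matrix. With $a^\dagger$ its Moore–Penrose inverse, put
$$K=\gamma a^\dagger\beta,\qquad \kappa_r(A)=\|K\|_r+\|K\|_{-r}.$$
Call $A$ **balanced** if $\dim Z_\pm(A)=k_\pm-\operatorname{rank}a$ for both signs.

**Theorem 1 (exact criterion).** *There are $\varepsilon_0,c>0$, depending on $A_0$ and $s$, with the following properties. Let $A\in\mathcal E$ with $\varepsilon=|A-A_0|_s<\varepsilon_0$, let $|r|\le s$, and put $\omega_r=\|C(A)-C(A_0)\|_r$.*

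*(a) If $A$ is not balanced, then $\omega_r\ge\omega_0=1$.*

*(b) If $A$ is balanced, then*
$$\min(1,\omega_r)\le c(\kappa_r+\varepsilon),\qquad \min(1,\kappa_r)\le c(\omega_r+\varepsilon).$$

*(c) In all cases there is a projection $\widehat C(A)\in\mathcal B(\mathcal H^r)$, real-analytic in $A$, such that*
$$\operatorname{rank}\big(C(A)-\widehat C(A)\big)\le\operatorname{rank}\beta+\operatorname{rank}\gamma\le k_++k_-.$$

*Consequently, let $b\mapsto A_b\in\mathcal E$ be any continuous family with $A_{b_0}=A_0$, and let $r\in\mathbb R$. Then $C(A_b)$ is norm continuous at $b_0$ on $\mathcal H^r$ if and only if $A_b$ is balanced for $b$ near $b_0$ and $\kappa_r(A_b)\to0$ as $b\to b_0$.*

Condition (ii′) is exactly the case $\beta=\gamma=0$, and (ii) is locally the case $a=\beta=\gamma=0$. In these cases part (c) also improves the conclusion of [BDZZ]: $C(A_b)$ is locally Lipschitz, $C^k$ or real-analytic whenever $A_b$ is.

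**Corollary 2.** *Let $|r|\le s$ and $\varepsilon=|A-A_0|_s$.*

*(a) Suppose $k_+=k_->0$, and let $\sigma$ be the least singular value of $\Pi_-(A-A_0)|_{Z_+}$. If $\varepsilon$ and $\varepsilon^2/\sigma$ are small, then $\omega_r\le c(\varepsilon+\varepsilon^2/\sigma)$.*

*(b) Suppose $A_0=A_0^t$ and $A=A_0+\lambda V$, with $\lambda\in\mathbb C$ and $V\ge0$ a Hermitian potential. If $|r|\le d/2$ and $\|\lambda V\|_\infty$ is small, then $\omega_r\le c\|\lambda V\|_\infty$, uniformly in $V$. For fixed $V$, $\omega_r=O(|\lambda|)$ as $\lambda\to0$, for every $r$.*

*(c) If $t\mapsto A_t$ is real-analytic on an interval for the norm $|\cdot|_s$, then $C(A_t)$ agrees outside a discrete set with a real-analytic family in $\mathcal B(\mathcal H^r)$.*

Next, let $\mathcal V$ be either the Fréchet space of all potentials or, when $E=F$, that of the Hermitian potentials.

**Theorem 3 (generic removal of inner solutions).** *Let $B$ be a second countable finite-dimensional smooth manifold, and let $b\mapsto A_b\in\mathcal E$ be locally Hölder for $|\cdot|_{d/2}$. Then for all $V$ in a residual subset of $\mathcal V$,*
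$$Z_+(A_b+V)=Z_-(A_b+V)=0\quad\text{for every }b\in B.$$

Thus for every smooth finite-dimensional family there is an arbitrarily small potential $V$, independent of $b$, such that $C(A_b+V)$ is smooth in $b$ on every $\mathcal H^r$.

**Theorem 4 (the points of continuity).** *For every $r\in\mathbb R$, the map $C:\mathcal E\to\mathcal B(\mathcal H^r)$ is continuous at $A_0$ if and only if $Z_+(A_0)=Z_-(A_0)=0$. Otherwise there are potentials $V_j\to0$ in $C^\infty$ with*
$$\|C(A_0+V_j)-C(A_0)\|_0=1.$$
*If $A_0=A_0^t$ has inner solutions, continuity already fails along Hermitian potentials.*

**Theorem 5 (examples).** *On a ball in $\mathbb R^3$ there is a first-order elliptic system $A_0=A_0^t$ with the following perturbations by potentials.*

*(a) An affine family with $\dim Z_+(A_t)$ constant and positive, $Z_-(A_t)=0$ for $t\ne0$, and $\|C(A_t)-C(A_0)\|_0=1$ for small $t\neq0$.*

*(b) An affine family that violates (ii′), although $C(A_t)$ is continuous at $0$ on every $\mathcal H^r$.*

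*(c) For each $r_0\ge0$, a sequence $A_j\to A_0$ in $\mathcal E$ such that $\|C(A_j)-C(A_0)\|_r\to0$ exactly when $|r|\le r_0$.*

By (c), no condition that is independent of $r$, such as a count of dimensions, can characterize continuity on every $\mathcal H^r$. By (a), the absence of inner solutions does not pass to the adjoint. As I recall, that question goes back to L. Schwartz; compare [BL, §4].

**Sources of the methods.** Problem (1) is a Grushin problem in the sense of [SZ], and the space $A^{-1}(Z_-)$ already appears in the appendix of [BDZZ]. The use of generic potentials goes back to [Uh]. The strategy of proving that a degeneracy has infinite codimension is used in [We].

## 2. Classical facts

Let $A\in\mathcal E$ and $s\ge d/2$. The following facts about a single operator come from the Calderón–Seeley theory [Se]. They are stated in this normalization in [BDZZ, §§2.2–2.4 and §3.1].

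* **(F1)** The map $\rho:H^{s+d/2}\to\mathcal H^s$ is bounded and onto, and its kernel in $H^d$ is $H^d_0$. The operator $J_A$ is invertible on every Sobolev space.
* **(F2)** On $H^d_0$ we have $\|u\|_{H^d}\le c(\|Au\|_{L^2}+\|u\|_{L^2})$. The spaces $Z_\pm(A)$ are finite-dimensional and consist of smooth sections.
* **(F3)** $AH^{s+d/2}=H^{s-d/2}\cap Z_-(A)^\perp$.
* **(F4)** $C(A)$ is pseudodifferential of order zero. On $\mathcal H^s$,
$$\operatorname{im}C(A)=\rho(\ker A\cap H^{s+d/2}),\qquad \ker C(A)=J_A^*\rho(\ker A^t\cap H^{s+d/2}).$$

Stars denote $L^2$-adjoints. Duality and interpolation give $\|T^*\|_r=\|T\|_{-r}$ and $\|T\|_r\le\max(\|T\|_s,\|T\|_{-s})$ for $|r|\le s$. In particular, $\|T\|_0\le\|T\|_r$ when $T=T^*$.

## 3. Proof of Theorem 1

**Step 1: solving (1) and its adjoint.** On $H^{s+d/2}$ define
$$G_Au=\big((1-\Pi_-)Au,\ P\rho u,\ \Pi_+u\big)\in(H^{s-d/2}\cap Z_-^\perp)\oplus P\mathcal H^s\oplus Z_+,$$
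$$G'_Av=\big((1-\Pi_+)A^tv,\ (1-P)J_A^*\rho v,\ \Pi_-v\big)\in(H^{s-d/2}\cap Z_+^\perp)\oplus(1-P)\mathcal H^s\oplus Z_-.$$

If $G_{A_0}u=0$, then $A_0u=0$ by (F3). Hence $\rho u=P\rho u=0$, so $u\in Z_+$, and therefore $u=0$. The map $G_{A_0}$ is also onto: attain the first component by (F3), correct the second by adding an element of $\ker A_0$, and correct the third by adding an element of $Z_+$. The same argument, with the formula for $\ker P$ in (F4), shows that $G'_{A_0}$ is bijective.

Replacing $A_0$ by $A$ changes both maps by $O(\varepsilon)$. So for small $\varepsilon$ they are inverted by Neumann series. In particular (1) has the unique solution $u=G_A^{-1}(0,x,z)$. The maps $a,\beta,\gamma,\delta$ are holomorphic in $A$, vanish at $A_0$, and are $O(\varepsilon)$ in the norms of level $s$.

**Step 2: range and kernel of $C(A)$.** Let $u=G_A^{-1}(0,x,z)$ and $v=(G'_A)^{-1}(0,y,e)$. Green's formula gives
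$$(\beta x+az,e)-(z,A^tv)=(x,PJ_A^*\rho v)+(\delta x+\gamma z,y).$$
Since $x$ and $z$ are arbitrary and $A^tv\in Z_+$,
$$A^tv=a^*e-\gamma^*y,\qquad PJ_A^*\rho v=\beta^*e-\delta^*y. \tag{3}$$

The map $(y,e)\mapsto PJ_A^*\rho v\in\mathcal H^s$ is real-analytic in $A$ and vanishes at $A_0$. Thus $\beta^*$ and $\delta^*$ are also $O(\varepsilon)$ at level $s$. It follows that $K$ is bounded from $\mathcal H^{-s}$ to $\mathcal H^s$. By interpolation, $\delta$ and $\delta^*$ are real-analytic in $A$ with values in $\mathcal B(\mathcal H^r)$, and
$$\|\delta\|_r+\|\delta^*\|_r\le c\varepsilon\qquad(|r|\le s). \tag{4}$$

By (2), (3) and (F4), in $\mathcal H^s$ we have
$$\begin{aligned}\operatorname{im}C(A)&=\{x+\delta x+\gamma z:\ \beta x+az=0\},\\ \ker C(A)&=\{y-\delta^*y+\beta^*e:\ a^*e=\gamma^*y\}.\end{aligned} \tag{5}$$
Here $x\in P\mathcal H^s$, $y\in(1-P)\mathcal H^s$, $z\in Z_+$ and $e\in Z_-$.

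The same formulas give $Z_+(A)\cong\ker a\cap\ker\gamma$ and $Z_-(A)\cong\ker a^*\cap\ker\beta^*$. Hence $A$ is balanced if and only if
$$\ker a\subset\ker\gamma\quad\text{and}\quad\ker a^*\subset\ker\beta^*. \tag{6}$$
Likewise, taking $s=d/2$, the two spaces in (ii′) are isomorphic to $\ker\gamma$ and $\ker\beta^*$. This proves the descriptions of (ii) and (ii′) in §1.

**Step 3: proof of (a).** Suppose $az=0$ and $h=\gamma z\ne0$. By (5), $C(A)h=h$, while $Ph=0$. Suppose instead that $a^*e=0$ and $h=\beta^*e\neq0$. Then $C(A)h=0$ and $Ph=h$.

In both cases $C(A)-P$ has an eigenvalue $\pm1$ with eigenvector in $\mathcal H^s$, so $\omega_r\ge1$. Also $\omega_0\le1$, since both projections are orthogonal.

**Step 4: proof of (b).** By (6), $\operatorname{im}\beta\subset\operatorname{im}a$. So $\beta x+az=0$ is solvable for every $x$, and every solution satisfies $\gamma z=-Kx$. Similarly, $a^*e=\gamma^*y$ is always solvable and forces $\beta^*e=K^*y$.

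Put $T=\delta-K$, so that $T=(1-P)TP$. Then (5) says that $\operatorname{im}C(A)=\{x+Tx\}$ and $\ker C(A)=\{y-T^*y\}$. Checking on $x$ and on $y$ separately gives
$$(C(A)-P)(1+T-T^*)=T+T^*. \tag{7}$$

Let $\tau=\|T\|_r+\|T^*\|_r$. If $\tau\le1/2$, then (7) gives $\omega_r\le2\tau$. So in all cases $\min(1,\omega_r)\le2\tau$.

Conversely, $T=(1-P)(T+T^*)P$ and $T^*=P(T+T^*)(1-P)$. So (7) gives $\tau\le c\,\omega_r(1+\tau)$, and hence $\min(1,\tau)\le2c\,\omega_r$. Since $|\tau-\kappa_r|\le c\varepsilon$ by (4), part (b) follows.

**Step 5: proof of (c).** Let $U=1+\delta-\delta^*$, which is invertible by (4). Put $\widehat C(A)=UPU^{-1}$. By (5), $C(A)$ and $\widehat C(A)$ agree on $U(x+y)$ whenever $\beta x=0$ and $\gamma^*y=0$. These vectors form a subspace of codimension $\operatorname{rank}\beta+\operatorname{rank}\gamma$ in $\mathcal H^s$, which is dense in $\mathcal H^r$.

The statement about families follows from (a) and (b) with $s=\max(|r|,d/2)$. ∎

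## 4. Proof of Corollary 2

Put $W=A-A_0$. For $z\in Z_+$ we have $G_Az=((1-\Pi_-)Wz,0,z)$. So the solution $u$ of (1) with $x=0$ satisfies $\|u-z\|_{H^{s+d/2}}\le c\|Wz\|_{H^{s-d/2}}$.

For $e\in Z_-$ we have $(az,e)=(Wu,e)=(Wz,e)+(u-z,W^te)$. Together with the same argument for $G_A'$, this gives
$$\begin{gathered}\|\gamma z\|_s\le c\|Wz\|_{H^{s-d/2}},\qquad\|\beta^*e\|_s\le c\|W^te\|_{H^{s-d/2}},\\ |(az,e)-(Wz,e)|\le c\|Wz\|_{H^{s-d/2}}\|W^te\|_{H^{s-d/2}}.\end{gathered} \tag{8}$$

**(a)** By (8), $a=\Pi_-W|_{Z_+}+O(\varepsilon^2)$. So $a$ is invertible with $\|a^{-1}\|\le2/\sigma$. Thus (6) holds and $\kappa_r\le c\varepsilon^2/\sigma$. Apply Theorem 1(b).

**(b)** On $Z_+=Z_-$ put $q(z)=|\lambda|(Vz,z)=|(Wz,z)|$. Then
$$\|Wz\|^2_{H^{s-d/2}}=\|W^tz\|^2_{H^{s-d/2}}\le\eta\,q(z).$$
For $s=d/2$ this holds with $\eta=\|\lambda V\|_\infty$. For general $s$ it holds with $\eta=c_V|\lambda|$, because $Z_+$ is finite-dimensional and $(Vz,z)=0$ forces $Vz=0$. In both cases $\varepsilon=O(\eta)$.

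For small $\eta$, (8) gives $|(az,z)|\ge q(z)/2$. If $az=0$ or $a^*z=0$, then $q(z)=0$, and so $\gamma z=\beta^*z=0$. Hence $A$ is balanced.

For $z=a^\dagger\beta x$ we have $az=\beta x$, so
$$q(z)/2\le|(x,\beta^*z)|\le c\|x\|_{-s}\,(\eta q(z))^{1/2}.$$
Therefore $\|Kx\|_s\le c(\eta q(z))^{1/2}\le c'\eta\|x\|_{-s}$. Apply Theorem 1(b).

**(c)** It suffices to show that $C(A_t)$, for small $t\neq0$, extends analytically to $t=0$.

We first make an observation. If $\Theta_t:\mathbb C^m\to\mathcal H^s$ is real-analytic, then the orthogonal projection onto $\operatorname{im}\Theta_t$, for small $t\ne0$, extends analytically to $0$. Indeed, Gram determinants are analytic, so after deleting columns we may assume that $\Theta_t$ is injective for small $t\ne0$. The projection is then $\Theta_t(\Theta_t^*\Theta_t)^{-1}\Theta_t^*$. It has at most a pole in $\mathcal B(\mathcal H^{-s},\mathcal H^s)$, and it is bounded on $\mathcal H^0$, so it has no pole. The same holds for images, and hence for kernels, of analytic matrices.

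Now $\Gamma_t=\{x+\gamma z:\beta x+az=0\}$ is the orthogonal sum
$$\big(P\mathcal H^s\ominus\operatorname{im}\beta^*\big)\oplus\{\beta^*e+\gamma z:\ \beta\beta^*e+az=0\}.$$
By the observation, its orthogonal projection for $t\ne0$ extends to an analytic family $P_t$.

Since $\delta^2=0$ and $\delta\gamma=0$, formula (5) shows that $Q_t=(1+\delta)P_t(1-\delta)$ is a projection onto $\operatorname{im}C(A_t)$ for $t\neq0$. Hence $C(A_t)Q_t=Q_t$ and $C(A_t)Q_t^*=C(A_t)$. This gives the Kerzman–Stein identity [KS]
$$C(A_t)(1+Q_t-Q_t^*)=Q_t.$$
As $Q_0=Q_0^*$, the factor in parentheses has an analytic inverse near $t=0$. ∎

## 5. Proof of Theorem 3

If $n=1$, there are no inner solutions, by uniqueness for ordinary differential equations. So assume $n\ge2$.

For a nonempty open set $\Omega\subset M^\circ$, put
$$H_\Omega=\{u\in H^d_0(M;E):u=0\text{ a.e. outside }\Omega\}.$$
Weak derivatives of a Sobolev function vanish almost everywhere on its zero set [GT, Lemma 7.7]. So every differential operator of order at most $d$ maps $H_\Omega$ into $L^2(\Omega;F)$. No regularity of $\partial\Omega$ is needed.

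**Lemma 6.** *For $A\in\mathcal E$, the space $AH_\Omega$ is closed and has infinite codimension in $L^2(\Omega;F)$.*

*Proof.* By (F2) and Rellich's theorem, $A:H_\Omega\to L^2(\Omega;F)$ has finite-dimensional kernel and closed range. Suppose the codimension is finite. Then this map is Fredholm, and so is the map induced by any $A'\in\mathcal E$ close to $A$.

A closed smooth manifold and its smooth vector bundles admit compatible real-analytic structures, and analytic sections are $C^\infty$-dense (Whitney, Morrey, Grauert; see [Hi, Chapters 2 and 4]). Applying this on the double of $M$, we may choose $A'$ so that $A'^t$ has real-analytic coefficients.

The kernel of $A'^t$ in $H^d(M;F)$ is infinite-dimensional. To recall why, let $\xi'\in T^*\Sigma$ be nonzero. The rank of the principal symbol of $C(A'^t)$ at $\xi'$ is the dimension of the space of decaying solutions of the frozen normal ordinary differential equation [Se]. Replacing $\xi'$ by $-\xi'$ exchanges decaying and growing solutions. So the ranks at $\pm\xi'$ add up to $d\operatorname{rank}F>0$, and $C(A'^t)$ is not compact.

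By analytic elliptic regularity, the elements of this kernel are analytic on the connected set $M^\circ$. So they restrict injectively to $\Omega$. By Green's formula their restrictions are orthogonal to $A'H_\Omega$. This contradicts the Fredholm property. ∎

Let $\mathcal X$ be the closure in $\mathcal B(H^d_0,L^2)$ of the differential operators of order at most $d$. We regard it as a separable real Banach space. Put
$$\mathcal S=\{A\in\mathcal E:Z_+(A)\neq0\}\subset\mathcal X.$$

We need a local description of $\mathcal S$. Given $A\in\mathcal S$, let $\pi$ and $\Pi$ be the $L^2$-orthogonal projections onto $AH^d_0$ and $Z_+(A)$. The map
$$H^d_0\to AH^d_0\oplus Z_+(A),\qquad u\mapsto(\pi Xu,\Pi u),$$
is invertible for $X=A$, and hence for $X\in\mathcal X$ near $A$. Let $\iota(X)z$ be the preimage of $(0,z)$. Then $\iota(X)$ is injective, analytic in $X$, and
$$\ker X\subset\operatorname{im}\iota(X). \tag{9}$$
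Let $f(X)$ be the Gram determinant of the vectors $X\iota(X)z_i$, where $(z_i)$ is a basis of $Z_+(A)$. Then $f$ is real-analytic, and $f(X)=0$ exactly when $\ker X\ne0$.

The next lemma is the main step. It says that inner solutions cannot survive all small potentials, even with a finite-dimensional correction.

**Lemma 7.** *Let $A\in\mathcal E$, let $L\subset\mathcal V$ be a finite-dimensional real subspace, and let $\phi$ be a real-analytic map from a neighbourhood of $A$ in $\mathcal X$ to $L$. Then there are $V\in\mathcal V$ arbitrarily close to $0$ with*
$$A_V:=A+V+\phi(A+V)\notin\mathcal S.$$

*Proof.* Suppose $A_V\in\mathcal S$ for all $V$ in an open neighbourhood of $0$ in $\mathcal V$. Choose $V_0$ there minimizing $\dim Z_+(A_V)$, and construct $\iota$ at $A_{V_0}$.

By minimality, (9) is an equality for $X=A_V$ when $V$ lies in a small convex open neighbourhood $\mathcal O\subset\mathcal V$ of $V_0$. Fix $0\ne z\in Z_+(A_{V_0})$. Then $u_V=\iota(A_V)z$ is a nonzero inner solution of $A_V$. As an element of $H^d_0$, it is continuous in $V$ and real-analytic along lines.

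Let $\Omega_V=\{p\in M^\circ:u_V(p)\neq0\}$. This set is open, since $u_V$ is smooth. In the rest of the proof, inclusions between subsets of $M$ are up to null sets.

*Claim. For $V,V'\in\mathcal O$ there are $V''\in\mathcal O$, arbitrarily close to $V$, with $\Omega_{V''}\supset\Omega_V\cup\Omega_{V'}$.*

Write $V_t=V+t(V'-V)$. For some $R>0$ we have $u_{V_t}=\sum_jc_jt^j$ for $|t|\le R$, with $\sum_j\|c_j\|_{L^2}R^j<\infty$. Let $\Xi=\bigcup_j\{c_j\ne0\}$.

The analytic curve $t\mapsto u_{V_t}|_{M\setminus\Xi}$ vanishes near $t=0$, and hence on $[0,1]$. So $\Omega_V\cup\Omega_{V'}\subset\Xi$.

For almost every $p\in\Xi$, the series $\sum_jc_j(p)t^j$ converges for $|t|<R$ and is not identically zero. It therefore has only countably many zeros. By Fubini's theorem, $\Omega_{V_t}\supset\Xi$ for almost every small $t$. This proves the claim.

The function $m(V)=\operatorname{vol}\Omega_V$ is lower semicontinuous, by Fatou's lemma. Let $m_*=\sup_{\mathcal O}m$. The sets $\{m>m_*-1/j\}$ are open, and by the claim they are dense in $\mathcal O$. Baire's theorem gives $V_*\in\mathcal O$ with $m(V_*)=m_*$.

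Put $\Omega=\Omega_{V_*}$, $u_*=u_{V_*}$ and $A_*=A_{V_*}$. The claim and maximality give $\Omega_V\subset\Omega$ for every $V\in\mathcal O$. In other words, $u_V\in H_\Omega$ for every $V\in\mathcal O$.

Differentiate $A_Vu_V=0$ at $V_*$ in a direction $W\in\mathcal V$. The derivative of $u_V$ lies in the closed subspace $H_\Omega$, and that of $\phi$ lies in $L$. Hence
$$Wu_*\in A_*H_\Omega+\operatorname{span}_{\mathbb C}(Lu_*).$$
By complex linearity this holds for every potential $W$.

Every $w\in C_c^\infty(\Omega;F)$ has the form $Wu_*$: take $W=|u_*|^{-2}\langle\,\cdot\,,u_*\rangle w$. So the closed space $A_*H_\Omega+\operatorname{span}_{\mathbb C}(Lu_*)$ is all of $L^2(\Omega;F)$. This contradicts Lemma 6. ∎

Call $Y\subset\mathcal X$ an *$N$-sheet* if $Y=g^{-1}(0)$, where:

* $g$ is a real-analytic map from an open subset of $\mathcal X$ to $\mathbb R^N$;
* there is an $N$-dimensional real subspace $L\subset\mathcal V$ such that $dg(X)|_L$ is invertible at every point $X$ of that open set.

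**Lemma 8.** *For every $N$, the set $\mathcal S$ is contained in a countable union of $N$-sheets.*

*Proof.* We use induction on $N$. For $N=0$ take $\mathcal X$ itself.

Let $Y=g^{-1}(0)$ be an $N$-sheet with subspace $L$, and let $A\in Y\cap\mathcal S$. Since $\mathcal X$ is separable, it suffices to cover a neighbourhood of $A$ in $Y\cap\mathcal S$ by finitely many $(N+1)$-sheets.

Choose a closed complement $\mathcal X'$ of $L$. By the implicit function theorem, $Y$ is near $A$ an analytic graph $\{A+X'+\psi(X')\}$, with $X'\in\mathcal X'$ and $\psi(X')\in L$. With $f$ the Gram determinant constructed at $A$, define
$$h(A+X'+l)=f(A+X'+\psi(X'))\qquad(l\in L).$$
Then $h$ is real-analytic, constant along $L$, and zero on $Y\cap\mathcal S$ near $A$.

Apply Lemma 7 with $\phi(A+X'+l)=\psi(X')-l$. It gives a small $W\in\mathcal V$ with $h(A+W)\ne0$. In particular $W\notin L$. By analyticity on the segment from $A$ to $A+W$, there is $m\ge1$ such that $\partial_W^mh$ is nonzero at $A$, and hence near $A$.

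So each point of $Y\cap\mathcal S$ near $A$ lies in one of the sets
$$\{g=0,\ \partial_W^jh=0,\ \partial_W^{j+1}h\ne0\},\qquad0\le j<m.$$
On the open set where $\partial_W^{j+1}h\neq0$, the differential of $(g,\partial_W^jh)$ restricted to $L\oplus\mathbb RW$ is block triangular and invertible. Thus these sets are $(N+1)$-sheets. ∎

**Completion of the proof.** The set $\{A_b\}\subset\mathcal X$ is a countable union of compact sets $\mathcal K$, each a Hölder image of a compact subset of a Euclidean space. Each has finite Hausdorff dimension.

Fix such a $\mathcal K$ and choose $N>\dim_H\mathcal K$. Every sheet is locally closed, so it is a countable union of closed subsets of $\mathcal X$. Let $Y'$ be one of these, inside an $N$-sheet $Y$ with subspace $L$. Consider
$$\mathcal N=\{V\in\mathcal V:(\mathcal K+V)\cap Y'\neq\emptyset\}.$$
This set is closed, because $\mathcal K$ is compact.

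Fix $V\in\mathcal V$. By the implicit function theorem and separability, the set
$$\{(X,l)\in\mathcal K\times L:\ X+V+l\in Y\}$$
is covered by countably many graphs $l=\psi(X)$ of Lipschitz maps on subsets of $\mathcal K$. Its projection to $L$ therefore has Hausdorff dimension less than $N=\dim L$. So $V+l\notin\mathcal N$ for arbitrarily small $l\in L$. Thus $\mathcal N$ is nowhere dense.

By Lemma 8, the set of $V$ with $Z_+(A_b+V)\ne0$ for some $b$ lies in a countable union of such sets $\mathcal N$. It is therefore meagre. The same argument applies to $Z_-(A_b+V)=Z_+(A_b^t+V^*)$. ∎

## 6. Proof of Theorem 4

If $k_+=k_-=0$, continuity follows from Theorem 1(c).

Suppose $k_++k_->0$, and take $s=d/2$. Since $\omega_0\le\omega_r$, it suffices to work with $r=0$. An operator $A$ with $Z_\pm(A)=0$ is balanced only if $a(A)$ is invertible. By Theorem 1(a), it is enough to find arbitrarily small potentials $V$ such that $Z_\pm(A_0+V)=0$ and $a(A_0+V)$ is not invertible.

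If $a(A_0+V)$ is noninvertible for all $V$ with $|V|_s<\varepsilon_0$, apply Theorem 3 with $B$ a point.

Otherwise $k_+=k_->0$, and there is a potential $W$ such that the holomorphic function $\zeta\mapsto\det a(A_0+\zeta W)$ has an isolated zero at $\zeta=0$. Theorem 3 with $B=\mathbb C$ gives potentials $U_j\to0$ such that
$$Z_\pm(A_0+U_j+\zeta W)=0\quad\text{for all }\zeta\in\mathbb C.$$
By Hurwitz's theorem there are $\zeta_j\to0$ with $\det a(A_0+U_j+\zeta_jW)=0$. Take $V_j=U_j+\zeta_jW$.

**Hermitian potentials.** Let $A_0=A_0^t$ and $J=J_{A_0}$. Green's formula gives $J^*=-J$, and (F4) gives $\ker P=J\operatorname{im}P$. Hence
$$P'=\tfrac12\big(P+J^{-1}(1-P)J\big)$$
is the average of two projections onto $\operatorname{im}P$, and so is itself such a projection. Direct calculation gives $JP'+P'^*J=J$. Thus $(Jh,h)=0$ for $h\in\ker P'$.

The proof that (1) is uniquely solvable also works with $P'$ in place of $P$. It gives a holomorphic matrix $a'(A)$. We have $a'(A_0+\zeta)=\zeta\,\mathrm{Id}$, because $u=z$ solves the problem with $x=0$.

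Repeat the argument above with $a'$, with $W=\mathrm{Id}$, and with Hermitian $U_j$. We obtain operators $A_j=A_0+U_j+\zeta_j\to A_0$ without inner solutions, and sections $u_j\ne0$ with $A_ju_j=0$ and $P'\rho u_j=0$.

By Green's formula $(A_0u_j,u_j)$ is real. So $\zeta_j$ is real, and $A_j-A_0$ is Hermitian. The vector $h=\rho u_j$ is nonzero, and since $(1-P')P=0$,
$$h=(1-P')(C(A_j)-P)h.$$
Therefore $\|C(A_j)-P\|_0\ge\|1-P'\|_0^{-1}$ for all large $j$. ∎

## 7. Proof of Theorem 5

We use Pliś's theorem ([Pl]; see also [Hö, §13.6]): there is a fourth-order scalar elliptic operator $Q$ on $\mathbb R^3$, with smooth complex coefficients, and a nonzero $u\in C_c^\infty(\mathbb R^3)$ with $Qu=0$. Let $M$ be a closed ball whose interior contains $\operatorname{supp}u$.

**A first-order system with inner solutions.** The vector $U=(\partial^\alpha u)_{|\alpha|\le3}$ solves an overdetermined first-order system $\Lambda U=0$. It consists of the equations
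$$\partial_jU_\alpha=U_{\alpha+e_j}\quad(|\alpha|\le2),\qquad\partial_jU_{\alpha+e_i}=\partial_iU_{\alpha+e_j}\quad(|\alpha|=2),$$
together with $Qu=0$, in which each fourth derivative is written as a first derivative of some $U_\alpha$.

The principal symbol $\ell(\xi)$ of $\Lambda$ is injective for $\xi\ne0$. Indeed, for a vector $(U_\alpha)$ in its kernel:

* the first equations give $U_\alpha=0$ for $|\alpha|\le2$;
* the second give $U_\alpha=c\,\xi^\alpha$ for $|\alpha|=3$;
* the last gives $c=0$, by ellipticity of $Q$.

Let $D_0$ be the Euclidean Dirac operator on $\mathbb C^2$-valued functions, so that $D_0=D_0^t$ and $D_0^2=-\Delta$. Put
$$S=\begin{pmatrix}0&\Lambda^t\otimes1\\ \Lambda\otimes1&1\otimes D_0\end{pmatrix}=S^t.$$
Suppose $(v,w)$ is in the kernel of its principal symbol at $\xi\neq0$. Then $\ell^*w=0$ and $\ell v+\sigma_{D_0}(\xi)w=0$. The maps $\ell^*$ and $\sigma_{D_0}$ act on different tensor factors. So applying $\ell^*$ to the second equation gives $\ell^*\ell v=0$. Hence $v=0$, and then $w=0$.

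Thus $S$ is elliptic. The space $Z=Z_+(S)$ contains $(U\otimes\chi,0)$ for every $\chi\in\mathbb C^2$, so $k=\dim Z>0$.

**The families.** Let $D$ be the direct sum of $k$ copies of $D_0$. It has no inner solutions. Choose a basis $z_1,\dots,z_k$ of $Z$, and define a potential $V$ by $Vc=\sum_{j\le k}c_jz_j$ for $c\in\mathbb C^{2k}$. For a potential $W$ and real numbers $\lambda,\theta$, put
$$A(W,\lambda,\theta)=\begin{pmatrix}D&W&0\\0&S+\lambda&\theta V\\0&0&D\end{pmatrix},\qquad A_0=A(0,0,0).$$
Here $Z_\pm=0\oplus Z\oplus0$, which we identify with $Z$.

In (1), the component $u_3$ is determined by $Du_3=0$ and $\rho u_3=x_3$. Projecting the middle row onto $Z$ gives
$$a=\lambda\,\mathrm{Id},\qquad\beta=\theta\beta_0,\qquad\beta_0x=\Pi_Z(Vu_3).$$
The map $\beta_0$ is onto $Z$, as constant $u_3$ show. By (3) it is bounded on every $\mathcal H^r$.

For $x=0$ the solution of (1) is $(u_1,z,0)$, where $Du_1=-Wz$ and $C(D)\rho u_1=0$. So $\gamma z=\gamma_Wz:=(\rho u_1,0,0)$ depends only on $W$, and does so linearly.

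The linear map $W\mapsto\gamma_W$ has infinite rank. To see this, note that $(J_D\rho u_1,\rho v)=-(Wz,v)$ for $v\in\ker D$. For fixed $z\ne0$, the section $Wz$ can be any test section supported in the open set $\{z\ne0\}$. The infinite-dimensional space $\ker D$ consists of analytic functions, so it restricts injectively to that set. Hence the vectors $\gamma_Wz$ span an infinite-dimensional space.

Write $\|\gamma_W\|_r$ for the norm of $\gamma_W:Z\to\mathcal H^r$. If $\lambda\ne0$, the operator is balanced by (6), and $K=\theta\lambda^{-1}\gamma_W\beta_0$. Hence
$$\kappa_r\asymp|\theta/\lambda|\,\|\gamma_W\|_{|r|}, \tag{10}$$
with constants independent of $W,\lambda,\theta$.

**(a)** Take $A_t=A(0,0,t)$. Clearly $Z_+(A_t)=Z$.

If $(v_1,v_2,v_3)\in Z_-(A_t)$, then $v_1=0$, $v_2\in Z$ and $tV^*v_2+Dv_3=0$. Integrating the last equation over $M$ gives $t(v_2,z_j)=0$ for all $j$. For $t\ne0$ it follows that $v_2=0$, and then $v_3=0$.

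So $Z_-(A_t)=0$, while $a=0$ and $k_-=k>0$. Thus $A_t$ is not balanced, and Theorem 1(a) applies.

**(b)** Fix $W$ with $\gamma_W\ne0$, and take $A_t=A(tW,t,t)$. For $t\neq0$ both $\beta$ and $\gamma$ are nonzero, so (ii′) fails. By (10), $\kappa_r=O(|t|)$ for every $r$. Theorem 1(b) gives continuity at $0$.

**(c)** Since $W\mapsto\gamma_W$ has infinite rank, for each $j\ge2$ there is $W_j$ such that $\gamma_j:=\gamma_{W_j}$ is nonzero and has range orthogonal to all eigenspaces of $\Phi$ with eigenvalue at most $j$. Then
$$\|\gamma_j\|_r\ge j^{\,r-r_0}\|\gamma_j\|_{r_0}\qquad(r\ge r_0).$$
Rescale so that $W_j\to0$ in $C^\infty$ and $\|\gamma_j\|_{r_0}\le1$. Put
$$A_j=A\big(W_j,\ j^{-1}\|\gamma_j\|_{r_0}\log j,\ j^{-1}\big).$$
Then $A_j\to A_0$ in $\mathcal E$, and (10) gives
$$\kappa_r(A_j)\asymp\frac{\|\gamma_j\|_{|r|}}{\|\gamma_j\|_{r_0}\log j}.$$
This tends to $0$ for $|r|\le r_0$ and to $\infty$ for $|r|>r_0$. Theorem 1(b) completes the proof. ∎
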